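\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathcal J_R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Zeta functions of rational functions and fractals]
{Zeta functions of rational functions and the complex dimensions of symmetric fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta function of a polynomial with a real Julia set is known to be meromorphic in the plane. We show that for a rational function this holds if and only if there is no parabolic fixed point. The poles lie on one vertical line in the superattracting case and on infinitely many lines in the attracting case. The method also applies to every complex polynomial, with no condition on the Julia set. As an application we prove the conjecture of Steinhurst and Teplyaev on the spectral zeta function of a fully symmetric finitely ramified fractal. We also show that every such fractal, except an interval, has infinitely many nonreal complex dimensions.
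\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper determines how far the zeta function of a rational function can be continued, and applies the answer to Laplacians on fractals. Let $R$ be a rational function of degree $N\ge2$ with $R(0)=0$ and $c=R'(0)>1$, whose Julia set $\J$ lies in $[0,\infty]$. For $w\in\J$ the function in question is
\begin{equation}\label{eLim}
\zeta_{R,w}(s)=\lim_{n\to\infty}\sum_{z\in R^{-n}\{w\}\setminus\{0,\infty\}}(c^nz)^{-s/2},
\qquad \Re s>d_R=\frac{2\log N}{\log c}.
\end{equation}
It was introduced for polynomials by Teplyaev \cite{T}, whose main theorem is the decomposition
\begin{equation}\label{eMain}
\zeta_{R,w}(s)=\frac{\xi_R(s)}{1-Nc^{-s/2}}+\psi_{R,w}(s).
\end{equation}
There $\xi_R$ is entire, and $\psi_{R,w}$ is analytic for $\Re s>0$, or for $\Re s>-\varepsilon$ if $\J$ is totally disconnected. Derfel, Grabner and Vogl \cite{DGV1} went on to continue $\zeta_{R,w}$ to the whole plane. Their proof needs $R$ to be a polynomial. For rational functions, which are what spectral decimation produces in general, both papers point only to the half plane method of \cite{T}.

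Our main result (Section~\ref{sZeta}) settles the rational case. The Fatou set of $R$ is the basin of a single fixed point $a$, and the answer depends on its multiplier $\eta$. If $\eta=0$, then $\psi_{R,w}$ is entire. If $0<|\eta|<1$, then $\psi_{R,w}$ is meromorphic in $\C$, with simple poles among the solutions of
\begin{equation}\label{eEta}
c^{s/2}=\eta^k,\qquad k=1,2,\dots
\end{equation}
The only other possibility is $\eta=1$. In that case $\psi_{R,w}$ is analytic in the plane slit along the rays $(-\infty,0]+4\pi in/\log c$, $n\in\Z$, and it has no meromorphic continuation to any neighborhood of $0$. This can happen when $\J$ is totally disconnected. So neither the theorem of \cite{DGV1} nor the extension to $\Re s>-\varepsilon$ in \cite{T} holds for all rational functions.

In Section~\ref{sPoles} we show that these poles are really present. Infinitely many of the families \eqref{eEta} contain infinitely many poles each. On the line $\Re s=d_R$ the residues are not even square summable, unless $R$ is conjugate to a Chebyshev polynomial. For polynomials it was known that this line carries infinitely many poles, with the same exception \cite{DGV1,DGV2}.

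The proof does not need a real Julia set. It needs only an invariant curve that reaches the origin through the Fatou set. In Section~\ref{sComplex} we use this to obtain the continuation to $\C$ for every complex polynomial and every repelling fixed point. For an arbitrary rational function we obtain \eqref{eMain} in the half plane $\Re s>0$, with the terms of the series replaced by powers of their moduli. By the parabolic case this half plane is optimal.

The idea of writing the zeta function as a Mellin transform along a ray in the Fatou set is taken from \cite{DGV1}, and expansions of the Poincar\'e function of a polynomial in attracting basins are in \cite{DGV2}. We also use an identity for sums over preimages, which appears for polynomials in \cite{Ts}. The step that removes the need for a polynomial is to apply the transform to $(c^{s/2}-N)\zeta_{R,w}(s)$. This product is the Dirichlet series of a divisor of degree zero, and so no growth asymptotics are required.

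Section~\ref{sFractal} treats a fully symmetric finitely ramified fractal with $m$ cells and $M$ boundary points. We show that the spectral zeta function of its Laplacian has the form
\begin{equation}\label{eFr}
\zeta_\Delta(s)=\frac{\text{an entire function}}{(c^{s/2}-m)(c^{s/2}-1)}.
\end{equation}
This proves Conjecture~1 of Steinhurst and Teplyaev \cite{ST}. For post-critically finite (p.c.f.) fractals it was already known, by way of heat kernel estimates \cite{ST,Ka}. We also prove that $N\le m-M+2$, which settles the conjecture of \cite{T} that the poles at $\Re s=d_R$ cancel. They do cancel, except for certain trees with two boundary points, and these exceptions are not all intervals. Finally, we show that the Weyl ratio of the eigenvalue counting function has no limit unless the fractal is an interval. This confirms, for the present class, a conjecture of Kigami and Lapidus \cite{KL}. Earlier cases include fractals with localized eigenfunctions \cite{BK} and polynomial decimation with $N<m$ \cite{DGV1}.

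\section{The Poincar\'e function and the balanced measure}\label{sBack}

This section is expository; see \cite{CG,Mi} for the classical facts. From now on $R$ is any rational function of degree $N\ge2$ with $R(0)=0$ and $c=R'(0)$, $|c|>1$. Preimages are counted with multiplicity. A point is \emph{exceptional} if its backward orbit is finite. Such points are superattracting and periodic.

The \emph{Poincar\'e function} $\Phi$ is the meromorphic function on $\C$ with
$$
\Phi(c\lambda)=R(\Phi(\lambda)),\qquad\Phi(0)=0,\qquad\Phi'(0)=1.
$$
Fix a disc $B$ centered at $0$ such that $\Phi$ is holomorphic and univalent near $\overline B$. Since $\Phi(c^n\lambda)=R^n(\Phi(\lambda))$,
\begin{equation}\label{eCount}
\Phi\text{ takes each value at most $N^n$ times in }c^nB.
\end{equation}

We write $R^*\sigma$ for the pullback of a measure $\sigma$, so that $R^*\delta_w$ is the counting measure of $R^{-1}\{w\}$.

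\begin{theorem*}[\cite{Ly,FLM}]
There is a unique nonatomic probability measure $\kappa$ with $R^*\kappa=N\kappa$. Its support is $\J$, and $N^{-n}(R^n)^*\delta_w\to\kappa$ weakly for every $w$ that is not exceptional.
\end{theorem*}

We put $\nu=\Phi^*\kappa$, so that $\nu(cX)=N\nu(X)$ for Borel sets $X$. We fix an annulus $A=\{r\le|\lambda|<|c|r\}$ with $\overline A\subset B$ and $\nu(\partial A)=0$. Note that $\nu(A)>0$.

\begin{theorem*}[\cite{Z}]
If the Hausdorff dimension of $\kappa$ equals that of $\J$, then $R$ is a Latt\`es map or is M\"obius conjugate to $z^{\pm N}$ or to $\pm T_N$, where $T_N$ is the Chebyshev polynomial.
\end{theorem*}

\begin{theorem*}[\cite{DO}]
If $w$ is not a superattracting periodic point and $\theta>1$, then there is a constant $C$ such that, for all $n$ and all $C^2$ functions $h$ on the sphere,
$$
\Big|\int h\,d(R^n)^*\delta_w-N^n\int h\,d\kappa\Big|\le C\theta^n\|h\|_{C^2}.
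$$
\end{theorem*}

Sharper bounds were found recently \cite{HJ,O}, but we do not need them.

A Fatou component $\Omega$ with $R(\Omega)=\Omega$ is a Siegel disc, a Herman ring, or an immediate basin of a fixed point $a$. In the last case $R^n\to a$ locally uniformly in $\Omega$, and the multiplier $\eta$ of $a$ satisfies $|\eta|<1$ or $\eta=1$.

If $0<|\eta|<1$, then the Koenigs function $\K$ is holomorphic in $\Omega$, is a local coordinate vanishing at $a$, and satisfies $\K\circ R=\eta\K$.

If $\eta=1$, then $a\in\J$. Let $p$ be the number of attracting petals. The inverse Fatou coordinate is a univalent map $\vartheta:\{\Re u>0\}\to\Omega$ such that, in a local coordinate vanishing at $a$,
\begin{equation}\label{eFatou}
R(\vartheta(u))=\vartheta(u+1),\qquad \vartheta(u)\sim Cu^{-1/p}\quad(u\to\infty),\qquad C\ne0.
\end{equation}
Every compact subset of $\Omega$ is mapped into the range of $\vartheta$ by all high iterates of $R$.

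\section{The zeta function of a rational function}\label{sZeta}

\begin{definition}
A \emph{cut} for $R$ is a simple piecewise smooth curve $\Gamma=\gamma(\R)\subset\C\setminus\{0\}$ such that $\gamma(u+1)=c\gamma(u)$ and $\Phi(\Gamma)\cap\J=\varnothing$.
\end{definition}

The slit plane $S=\C\setminus(\Gamma\cup\{0\})$ is simply connected and $cS=S$. Fix a branch of the logarithm on $S$. Then $\log(c\lambda)=\log\lambda+L$ for a constant $L$, and we write $c^t=e^{tL}$. The function $\log\lambda-nL$ is bounded on $S\cap c^nA$, uniformly in $n$. The two boundary values of $\log\lambda$ on $\Gamma$ differ by $2\pi i$. We denote their mean by $\log(-\lambda)$, and for $\lambda\in\Gamma$ we put $\log\lambda=\log(-\lambda)+\pi i$.

\begin{definition}
The \emph{zeta function of the rational function} $R$ with the cut $\Gamma$ is
$$
\zeta_{R,w}(s)=\sum_{\Phi(\lambda)=w,\ \lambda\ne0}\lambda^{-s/2}.
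$$
By \eqref{eCount} the series converges absolutely for $\Re(sL)>2\log N$.
\end{definition}

\begin{example}\label{exReal}
Let $c>1$ and $\J\subset[0,\infty]$. Then $R$ is real on an infinite subset of $\R$, so $R$ and $\Phi$ are real functions. The set $\Phi^{-1}(\J)$ is invariant under $\lambda\mapsto c^{\pm1}\lambda$, and near $0$ it lies in $[0,\infty)$. Hence all of it does, and the negative axis is a cut. In this situation we always use this cut and the principal branch.

For $w\in\J$ the definition agrees with \eqref{eLim}. Indeed, the points of $R^{-n}\{w\}$ in $\Phi(B)$ are the points $z=\Phi(c^{-n}\lambda)$ with $\Phi(\lambda)=w$ and $\lambda\in c^nB$. Here $c^nz$ is comparable to $\lambda$ and tends to $\lambda$, so dominated convergence applies. The other preimages contribute $O(N^nc^{-n\Re s/2})$.
\end{example}

The curve $\Phi(\Gamma)$ is mapped onto itself by $R$, so it lies in a Fatou component $\Omega$ with $R(\Omega)=\Omega$. The backward orbit $\Phi(\gamma(-n))$ tends to $0\in\J$, which is impossible in a Siegel disc or a Herman ring. Therefore $\Phi(\gamma(u))$ converges, as $u\to+\infty$, to a fixed point $a$ whose multiplier satisfies $|\eta|<1$ or $\eta=1$. In Example~\ref{exReal} the Fatou set is connected, and so it equals $\Omega$.

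\begin{theorem}\label{thmMain}
Suppose that $R$ has a cut. Let $w$ be a point of the sphere that is not exceptional, with $w\ne a$ if $|\eta|<1$. Then
$$
\zeta_{R,w}(s)=\frac{\xi_R(s)}{1-Nc^{-s/2}}+\psi_{R,w}(s),\qquad \xi_R(s)=\int_A\lambda^{-s/2}\,d\nu(\lambda),
$$
where $\xi_R$ is entire and $\psi_{R,w}$ has the following properties.
\begin{enumerate}
\item If $\eta=0$, it is entire.
\item If $0<|\eta|<1$, it is meromorphic in $\C$. Its poles are simple, and each satisfies $c^{s/2}=\eta^k$ for some integer $k\ge1$.
\item If $\eta=1$, it is analytic in $\{s:c^{-s/2}\notin[1,\infty)\}$, and it has no meromorphic continuation to any neighborhood of $s=0$.
\end{enumerate}
In particular, $\zeta_{R,w}$ is meromorphic in $\C$ if and only if $a$ is not parabolic.
\end{theorem}

In the proofs we use the variable $t=s/2$. For a nonconstant rational function $q$ we put $f=q\circ\Phi$ and
$$
Z_q(t)=\sum_{\lambda\ne0}\ord_\lambda(f)\,\lambda^{-t},\qquad\Re(tL)>\log N,
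$$
where the order of a pole is negative. For a large number $u_0$ we write $\Gamma_+=\gamma([u_0,\infty))$ and $\gamma_0=\gamma([u_0,u_0+1])$. We fix a smooth nondecreasing function $\chi$ of $|\lambda|$ that vanishes near $0$ and equals $1$ outside a compact subset of $c^{-1}B$, and we put $\chi_n(\lambda)=\chi(c^{-n}\lambda)$.

\begin{lemma}\label{lemInt}
Suppose that $f$ has no zeros or poles on $\Gamma_+$ and that $\int_{c^n\gamma_0}|df/f|$ is bounded for $n\ge0$. Then there is an entire function $E$ such that
$$
Z_q(t)=E(t)+\frac{\sin\pi t}{\pi}\,I(t),\qquad I(t)=\int_{\Gamma_+}(-\lambda)^{-t}\,\frac{df}{f}.
$$
\end{lemma}

\begin{proof}
Choose $n_0$ such that $\Gamma\cap\operatorname{supp}\chi_{n_0}\subset\Gamma_+$, and let $n>n_0$. We apply the Cauchy--Pompeiu formula in $S$ to $(\chi_{n_0}-\chi_n)\lambda^{-t}f'/f$. The boundary values of $\lambda^{-t}$ are $e^{\pi it}(-\lambda)^{-t}$ on the outgoing side of $\Gamma$ and $e^{-\pi it}(-\lambda)^{-t}$ on the incoming side. Hence
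\begin{multline*}
\sum_\lambda\ord_\lambda(f)\,(\chi_{n_0}-\chi_n)(\lambda)\,\lambda^{-t}\\
=\frac{\sin\pi t}{\pi}\int_\Gamma(\chi_{n_0}-\chi_n)(-\lambda)^{-t}\frac{df}f-Y_{n_0}(t)+Y_n(t),
\end{multline*}
where, with $f_n=q\circ R^n\circ\Phi$ and integration with respect to area,
$$
Y_n(t)=\frac1\pi\int_S\lambda^{-t}\,\frac{f'}{f}\,\bar\partial\chi_n=\frac{c^{-nt}}\pi\int_S\lambda^{-t}\,\frac{f_n'}{f_n}\,\bar\partial\chi .
$$
Each $Y_n$ is entire. The function $f_n'/f_n$ is a sum of at most $2N^n\deg q$ terms $\pm\Phi'/(\Phi-z)$ with $z\in\C$. The norm of such a term in $L^1(B)$ is bounded independently of $z$. Thus $Y_n(t)=O(N^n|c^{-nt}|)$, which tends to $0$ if $\Re(tL)>\log N$.

Now let $n\to\infty$. Removing the factor $\chi_{n_0}$ from the sum and from the integral over $\Gamma_+$ changes each of them by an entire function.
\end{proof}

\begin{lemma}\label{lemZq}
Let $q$ be a nonconstant rational function, with $q(a)\ne0,\infty$ if $|\eta|<1$. Then $Z_q(s/2)$ has the properties \textup{(1)--(3)} of Theorem~\ref{thmMain}.
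\end{lemma}

\begin{proof}
For large $u_0$ there are no zeros or poles of $f$ on $\Gamma_+$, because $\Phi(\gamma(u))\to a$, and $\Phi(\gamma(u))\ne a$ in the parabolic case. We have
\begin{equation}\label{eI}
I(t)=\sum_{n=0}^\infty c^{-nt}\int_{\gamma_0}(-\lambda)^{-t}\,d\log q\big(R^n(\Phi(\lambda))\big).
\end{equation}
In each case below the differentials in \eqref{eI} are bounded uniformly in $n$, so Lemma~\ref{lemInt} applies.

(1) For large $u_0$ the distance from $R^n\circ\Phi$ to $a$ is $O(2^{-2^n})$ on a neighborhood of $\gamma_0$. By the Cauchy estimates the differentials in \eqref{eI} satisfy the same bound. Hence $I$ is entire.

(2) Near $a$ write $\log q=\sum_{k\ge0}b_k\K^k$, and put $U=\K\circ\Phi$. For large $u_0$ we have $|b_kU^k|\le C2^{-k}$ on a neighborhood of $\gamma_0$. Since $\K\circ R^n=\eta^n\K$, summation over $n$ gives
\begin{equation}\label{eKoenigs}
I(t)=\sum_{k=1}^\infty\frac{b_k}{1-\eta^kc^{-t}}\int_{\gamma_0}(-\lambda)^{-t}\,d(U^k).
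\end{equation}
This series converges locally uniformly away from the zeros of the denominators. These zeros are simple, and they are distinct for distinct $k$.

(3) We work in a local coordinate $z$ vanishing at $a$, in which $zq'(z)/q(z)=h_kz^k+\cdots$ with $k\ge0$ and $h_k\ne0$. Put
$$
g(u)=\frac{d}{du}\log q(\vartheta(u))=\big(h_k\vartheta(u)^k+\cdots\big)\frac{\vartheta'(u)}{\vartheta(u)}.
$$
By \eqref{eFatou} the function $\log(u^{1/p}\vartheta(u)/C)$ tends to zero. Applying the Cauchy estimates to it, we see that $g$ is holomorphic and bounded in some half plane $\Re u>u_1$, and that
\begin{equation}\label{eg}
g(u+n)\sim C'n^{-\beta}\quad(n\to\infty),\qquad\beta=1+k/p,\qquad C'\ne0,
\end{equation}
uniformly for $u$ in compact sets. For large $u_0$ the function $U=\vartheta^{-1}\circ\Phi$ is defined on $\gamma_0$, and $\Re U>u_1+1$ there. Also $\int_{\gamma_0}dU=1$. Now \eqref{eI} becomes
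$$
I(t)=\int_{\gamma_0}(-\lambda)^{-t}\,G(U(\lambda),c^{-t})\,dU,\qquad G(u,y)=\sum_{n=0}^\infty g(u+n)y^n.
$$
The series for $G$ converges for $|y|<1$. For $-1<y<0$ the residue theorem gives Lindel\"of's formula \cite{Li}
$$
G(u,y)=\frac i2\int_{-1/2-i\infty}^{-1/2+i\infty}g(u+v)\,\frac{(-y)^v}{\sin\pi v}\,dv.
$$
This integral converges locally uniformly for $|\arg(-y)|<\pi$. So $G$ continues analytically to $y\notin[1,\infty)$, and $I$ continues to $c^{-t}\notin[1,\infty)$.

Let $j\ge0$ be the integer with $-1\le j-\beta<0$. Put $t=\tau/L$ and let $\tau\downarrow0$. By \eqref{eg},
\begin{align*}
I^{(j)}(t)&=\sum_{n=0}^\infty e^{-n\tau}\int_{\gamma_0}\big(-nL-\log(-\lambda)\big)^j(-\lambda)^{-t}g(U+n)\,dU\\
&\sim C'(-L)^j\sum_{n=1}^\infty e^{-n\tau}n^{j-\beta}.
\end{align*}
The last sum tends to infinity, but it is $o(1/\tau)$. No function meromorphic at $0$ behaves in this way. Hence $I$ is not meromorphic at $0$, and by Lemma~\ref{lemInt} neither is $Z_q$.
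\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The divisor $R^*\delta_w-N\delta_w$ has degree zero, so it is the divisor of a rational function $q_w$. This function is not constant, since $w$ is not exceptional. If $w\ne a$, then $q_w(a)\ne0,\infty$. The solutions of $R(\Phi(\lambda))=w$ are the solutions of $\Phi(\lambda)=w$ divided by $c$. Therefore
\begin{equation}\label{eKey}
(c^t-N)\,\zeta_{R,w}(2t)=Z_{q_w}(t).
\end{equation}
By Lemma~\ref{lemZq} it remains only to identify the residues at the points $t_0$ with $c^{t_0}=N$, where \eqref{eKey} allows at most simple poles.

Up to finitely many terms,
$$
\zeta_{R,w}(2t)=\sum_{n=0}^\infty c^{-nt}a_n(t),\qquad a_n(t)=\int_A\lambda^{-t}\,d\Phi^*(R^n)^*\delta_w .
$$
Since $\nu(\partial A\cup\Gamma)=0$, equidistribution gives $N^{-n}a_n(t)\to\xi_R(2t)$. The convergence is locally uniform by Vitali's theorem. By Abel summation, $(1-Nc^{-t})\zeta_{R,w}(2t)\to\xi_R(2t_0)$ as $t=t_0+\tau/L$ and $\tau\downarrow0$. Hence $\psi_{R,w}$ is regular at $2t_0$.
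\end{proof}

\section{Poles in the case of a real Julia set}\label{sPoles}

In this section $c>1$ and $\J\subset[0,\infty]$, and $w$ is as in Theorem~\ref{thmMain}.

\begin{theorem}\label{thmPoles}
\textup{(1)} The residues $r_n$ of $\zeta_{R,w}$ at the points $s_n=d_R+4\pi in/\log c$, $n\in\Z$, do not depend on $w$, and $r_0>0$. If $R$ is M\"obius conjugate to $T_N$, then $s=1$ is the only pole. In every other case $\sum_n|r_n|^2=\infty$.

\textup{(2)} Let $0<|\eta|<1$, and say that $k$ is \emph{active} for $w$ if infinitely many poles of $\zeta_{R,w}$ satisfy $c^{s/2}=\eta^k$. Each $k\ge1$ is active for all $w\ne a$ with at most $k$ exceptions. For each $w\ne a$, infinitely many $k$ are active.
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thmMain},
$$
r_n=\frac2{\log c}\int_{[r,cr)}e^{-2\pi in\log\lambda/\log c}\,\lambda^{-d_R/2}\,d\nu(\lambda).
$$
These are the Fourier coefficients of a nonzero positive measure on a circle, so $r_0>0$.

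If they are square summable, then $\nu$ is absolutely continuous on $[r,cr)$. Every set of full $\kappa$-measure then meets $\R$ in a set of positive length, and so $\kappa$ and $\J$ both have dimension $1$. As $\J$ is neither a circle nor the sphere, Zdunik's theorem shows that $R$ is conjugate to $\pm T_N$. The endpoint $0$ of $\J$ is fixed. The map $-T_N$ fixes an endpoint of $[-1,1]$ only for even $N$, and then it is conjugate to $T_N$.

Conversely, let $R$ be conjugate to $T_N$. Then $\eta=0$, $c=N^2$, and $\Phi$ is a M\"obius image of $\cos\sqrt{C\lambda}$. Hence $\nu$ is a multiple of $\lambda^{-1/2}d\lambda$, and $r_n=0$ for $n\ne0$.

(2) We use \eqref{eKoenigs} with $q=q_w$, and write $b_k=b_k(w)$ and $\gamma(u_0)=-x_0$. Let $c^{t}=\eta^k$. Integration by parts, in which the boundary terms cancel, shows that the residue of $Z_{q_w}$ at $t$ is
$$
b_k(w)\,\frac{t\sin\pi t}{\pi\log c}\int_{x_0}^{cx_0}x^{-t}\,U(-x)^k\,\frac{dx}x .
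$$
Fix one such point $t_*$. As $t$ runs over $t_*+2\pi i\Z/\log c$, the integrals run over the Fourier coefficients of $x^{-t_*}U(-x)^k$, which is a periodic function of $\log x$.

Suppose that only finitely many of these coefficients are nonzero. Then $U^k$ coincides in the upper half plane with a finite sum $P(\lambda)$ of complex powers of $\lambda$. Take a point $\lambda_0>0$ in $B\cap\Phi^{-1}(\J)$. The point $a$ is not exceptional, so its iterated preimages accumulate at $\Phi(\lambda_0)$. Thus the zeros of $U$ accumulate at $\lambda_0$. They are symmetric about $\R$, so they accumulate from the closed upper half plane. Since $P$ is analytic at $\lambda_0$, it vanishes identically, which is absurd. The factor $t\sin\pi t$ vanishes only for real $t$. We conclude from \eqref{eKey} that $k$ is active if and only if $b_k(w)\ne0$.

Now use a M\"obius coordinate $y$ in which $a=\infty$, and normalize $\K$ so that $\K\sim1/y$. Write $R=P_1/P_2$ with $P_1$ monic of degree $N$. Then $q_w=(P_1-wP_2)/(y-w)^N$ and
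$$
\log q_w=\log\frac{P_1(y)}{y^N}+\log\Big(1-\frac w{R(y)}\Big)-N\log\Big(1-\frac wy\Big).
$$
Since $1/y=\K+O(\K^2)$ and $1/R(y)=\eta\K+O(\K^2)$, the coefficient $b_k(w)$ is a polynomial in $w$ with leading term $(N-\eta^k)w^k/k$. It has at most $k$ zeros.

Finally, suppose that for some $w$ only finitely many $b_k(w)$ are nonzero. Then $q_w=\exp\sum_k b_k\K^k$ throughout the connected Fatou set. So $q_w$ takes the same value at all the iterated preimages of $a$, and it is constant. This is a contradiction.
\end{proof}

\begin{example}\label{exPar}
Let $b\ge1$ and
$$
R(z)=bz+\frac z{1-z}.
$$
Here $N=2$ and $c=b+1$. The upper and lower half planes are invariant, and the negative axis is attracted to $a=\infty$. So $\J\subset[0,\infty]$ and $\eta=1/b$. For $b>1$ the function $\zeta_{R,w}$ has poles with arbitrarily large negative real part. For $b=1$ it is not meromorphic in any half plane $\Re s>-\varepsilon$.

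For $b=1$ the Julia set contains $0$ and $2$, and it misses $(-\infty,0)$ and $(1,2)$. It is therefore disconnected. It contains no interval, since some iterate would map that interval onto $\J$. Thus it is totally disconnected. Conjugation by $z/(1+z)$ moves $\J$ into $[0,1]$ without changing the family of zeta functions.
\end{example}

\section{Julia sets that are not real}\label{sComplex}

Replacing $R$ by an iterate changes neither $\Phi$ nor the points $\lambda$ that enter the zeta function.

\begin{theorem}\label{thmPoly}
Let $R$ be any complex polynomial of degree $N\ge2$ with $R(0)=0$ and $|R'(0)|>1$. Then some iterate $R^j$ has a cut with $a=\infty$. For every $w$ that is not exceptional, $\zeta_{R^j,w}$ is meromorphic in $\C$, and its poles are simple and lie in one arithmetic progression.
\end{theorem}

\begin{proof}
The construction of the curve follows Eremenko and Levin \cite{EL}. Let $G$ be the Green function of the basin of infinity, extended by zero. The function $h=G\circ\Phi\ge0$ is continuous and subharmonic. It satisfies $h(c\lambda)=Nh(\lambda)$, so it has finite order. By the Denjoy--Carleman--Ahlfors theorem \cite{H}, the set $\{h>0\}$ has finitely many components. Multiplication by $c$ permutes them, so one of them is invariant under some power $c^i$.

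Join a point $\lambda$ to $c^i\lambda$ inside this component, and project the path to the torus $(\C\setminus\{0\})/c^{i\Z}$. We may assume that the resulting loop is piecewise smooth and has finitely many self-intersections. It then splits into simple loops, and the integral of $d\log|\lambda|$ over at least one of them is nonzero. With the right orientation, a lift of that loop is a simple curve in $\{h>0\}$ that is invariant under $c^j$ for some $j\ge1$. This curve is a cut for $R^j$, with $a=\infty$ and $\eta=0$. Now apply Theorem~\ref{thmMain}.
\end{proof}

A rational function need not have a cut; for example, $\J$ may be the whole sphere. We then use powers of $|\lambda|$, which changes nothing when $w\in\J\subset[0,\infty]$.

\begin{theorem}\label{thmAbs}
Let $R$ be any rational function of degree $N\ge2$ with $R(0)=0$ and $|c|>1$. Suppose that $w$ is not a superattracting periodic point. Then
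$$
\sum_{\Phi(\lambda)=w,\ \lambda\ne0}|\lambda|^{-s/2}=\frac{\xi(s)}{1-N|c|^{-s/2}}+\psi(s),
$$
where $\xi$ is entire and $\psi$ is analytic for $\Re s>0$. There is a pole at $2\log N/\log|c|$. In general the half plane cannot be replaced by $\Re s>-\varepsilon$ for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
Define $h_t$ by $h_t(\Phi(\lambda))=(\chi_0-\chi_1)(\lambda)|\lambda|^{-t}$ for $\lambda\in B$, and by $h_t=0$ off $\Phi(B)$. It is an entire function of $t$ with values in $C^2$. Since $\sum_{n\ge0}(\chi_n-\chi_{n+1})=\chi_0$, the series differs by an entire function from
$$
\sum_{n=0}^\infty|c|^{-nt}\int h_t\,d(R^n)^*\delta_w .
$$
Put $\xi(2t)=\int h_t\,d\kappa$, which is positive for real $t$. By the theorem of Drasin and Okuyama, the $n$th integral is $N^n\xi(2t)+O(\theta^n)$ for every $\theta>1$, locally uniformly in $t$. The errors therefore sum to a function analytic for $\Re t>0$. The last assertion follows from Example~\ref{exPar} with $b=1$.
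\end{proof}

\section{Spectral zeta function of a symmetric finitely ramified fractal}\label{sFractal}

We first recall the setting of \cite{MT,BCD,ST}.

\begin{definition}
Let $K=\bigcup_{j=1}^mF_j(K)$ be a compact connected metric space, where the $F_j$ are injective contractions. It is \emph{fully symmetric and finitely ramified} if there is a set $V_0\subset K$ of $M\ge2$ points with the following properties.
\begin{enumerate}
\item $F_i(K)\cap F_j(K)=F_i(V_0)\cap F_j(V_0)$ for $i\ne j$.
\item If $v\in V_0\cap F_j(K)$, then $F_j(v)=v$.
\item A group of isometries of $K$ acts doubly transitively on $V_0$. For each $j$ and each $g$ in the group, $g\circ F_j=F_i\circ g'$ for some $i$ and some $g'$ in the group.
\end{enumerate}
\end{definition}

By (2), no cell $F_j(K)$ contains two points of $V_0$. Each point of $V_0$ lies in the same number $k$ of cells, and the p.c.f.\ case is $k=1$.

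Put $V_{n+1}=\bigcup_jF_j(V_n)$. The graph $G_n$ on $V_n$ is the union of complete graphs on the boundaries of the $m^n$ cells of level $n$. Let $\Delta_n=I-P_n$, where $P_n$ is the transition matrix of the simple random walk on $G_n$. It is self-adjoint for the probability measure $\mu_n$ proportional to the degree. Let $\mu$ be the self-similar probability measure on $K$ with equal weights.

The Schur complement of $\Delta_1-z$ onto $V_0$ commutes with a doubly transitive group, so it is a linear combination of $I$ and $\Delta_0$. Applying this in each cell gives the spectral self-similarity of \cite{MT}: there are rational functions $\varphi$ and $R$ such that
\begin{equation}\label{eSchur}
\text{the Schur complement of $\Delta_{n+1}-z$ onto $V_n$ is }\varphi(z)(\Delta_n-R(z)).
\end{equation}
Here $R(0)=0$. The number $\varphi(0)$ is the probability that the walk on $G_1$ started at $v\in V_0$ reaches $V_0\setminus\{v\}$ before it returns to $v$, so $0<\varphi(0)<1$. As before, $N=\deg R$ and $c=R'(0)$. Let $\delta(z)$ be the determinant of the block of $\Delta_1-z$ indexed by $V_1\setminus V_0$.

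\begin{lemma}\label{lemR}
We have $c\ge2$, and the negative axis is a cut for $R$ with $a=\infty$ and $\eta=0$. The local degree of $R$ at $\infty$ is the distance $\ell\ge2$ in $G_1$ between two points of $V_0$.
\end{lemma}

\begin{proof}
Fix $v\in V_0$, and let $T$ be the hitting time of $V_0\setminus\{v\}$ for the walk on $G_1$. For $z<0$ the function $h(x)=\mathbb E_x(1-z)^{-T}$ equals $1$ on $V_0\setminus\{v\}$ and satisfies $(\Delta_1-z)h=0$ elsewhere. By \eqref{eSchur}, $(1-R(z))h(v)=1$. The least possible value of $T$ for the walk started at $v$ is $\ell$. Hence
$$
1-R(z)=\frac1{\mathbb E_v(1-z)^{-T}}\ge(1-z)^2,\qquad z<0.
$$
It follows that $c=\mathbb E_vT\ge2$, that $R$ has a pole of order $\ell$ at $\infty$, and that $R(z)\le2z$ for $z<0$. So $\Phi$ maps the negative axis into itself, and this axis lies in the basin of $\infty$.
\end{proof}

Let $\E_n(h)=c^n\langle\Delta_nh,h\rangle_{\mu_n}$. Differentiating \eqref{eSchur} with $n=0$ at $z=0$ and testing against constants gives $c\varphi(0)k/m=1$. Since $\mu_{n+1}=(k/m)\mu_n$ on $V_n$, this says that $\E_n$ is the trace of $\E_{n+1}$ on $V_n$. Let $H_n$ be the space of functions on $K$ that are harmonic in each cell of level $n$, and put $\E=\E_n$ on $H_n$.

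The Neumann Laplacian $\Delta$ is the nonnegative operator in $L^2(K,\mu)$ given by the closure of $\E$ on $\bigcup_nH_n$. The Dirichlet Laplacian is defined in the same way from functions that vanish on $V_0$. Below, $\Delta_n$ carries the same boundary condition as $\Delta$. The next lemma is standard for p.c.f.\ fractals \cite{Ki}, and we include a proof that covers the general case.

\begin{lemma}\label{lemConv}
The form $\E$ is closable and $\Delta$ has discrete spectrum. For each $j$, the $j$th eigenvalue of $c^n\Delta_n$ converges to the $j$th eigenvalue of $\Delta$.
\end{lemma}

\begin{proof}
Let $\Pi_nh\in H_n$ agree with $h$ on $V_n$. By scaling, $\|h\|_\mu^2\le Cc^{-n}\E(h)$ for those $h\in H_{n+1}$ that vanish on $V_n$. Summing over levels gives
\begin{equation}\label{ePi}
\|h-\Pi_nh\|_\mu^2\le Cc^{-n}\E(h).
\end{equation}
In particular $|h(v)-\int h\,d\mu|^2\le C\E(h)$ for $v\in V_0$. Apply this in each cell of level $n$ that contains a given $x\in V_i$. There are at least $k^{n-i}$ such cells. So $h(x)$ differs from the mean of $h$ over their union by at most
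$$
C_x(m/ck)^{n/2}\E(h)^{1/2}=C_x\varphi(0)^{n/2}\E(h)^{1/2}.
$$
Hence a sequence of bounded energy that tends to zero in $L^2$ tends to zero at each vertex. Since $\E=\sup_n\E_n$, the form is closable. By \eqref{ePi} the resolvent is compact.

On $H_0$ the quadratic form $\|h\|_\mu^2-\|h\|_{\mu_0}^2$ is invariant under the group and vanishes on constants. So it equals $C_0\E_0(h)$ for some constant $C_0$. Therefore $\|h\|_\mu^2=\|h\|_{\mu_n}^2+C_0c^{-n}\E(h)$ on $H_n$. It follows that the eigenvalues of $\E$ on $H_n\subset L^2(K,\mu)$ are $z/(1+C_0c^{-n}z)$, where $z$ runs over the eigenvalues of $c^n\Delta_n$. By the min-max principle they converge to the eigenvalues of $\Delta$.
\end{proof}

Let $\zeta_\Delta(s)=\sum\lambda_j^{-s/2}$, where the sum is over the positive eigenvalues of $\Delta$, and let $\N(x)$ be the number of these eigenvalues in $(0,x]$. Put $d_s=2\log m/\log c$ and $D_n(z)=\det(\Delta_n-z)$, with $D_0=1$ in the Dirichlet case.

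\begin{theorem}\label{thmFractal}
Let $\Delta$ be the Dirichlet or Neumann Laplacian on a fully symmetric finitely ramified fractal, and let $q=D_2D_0^m/D_1^{m+1}$. Then
$$
\zeta_\Delta(s)=\frac{\sum_{w\in\C}\ord_w(q)\,\zeta_{R,w}(s)}{(c^{s/2}-m)(c^{s/2}-1)},
$$
and the numerator is an entire function. Thus $\zeta_\Delta$ is meromorphic in $\C$, with simple poles contained in
$$
\Big\{\frac{4\pi in}{\log c},\ d_s+\frac{4\pi in}{\log c}:n\in\Z\Big\}.
$$
\end{theorem}

\begin{proof}
Let $v_n=\deg D_n$. Taking determinants in \eqref{eSchur} gives
\begin{equation}\label{eDet}
D_{n+1}=\delta^{m^n}\varphi^{v_n}\,D_n\circ R,\qquad v_{n+1}-v_n=m^n\deg\delta.
\end{equation}
Both $m^n$ and $v_n$ satisfy the recursion $x_{n+2}-(m+1)x_{n+1}+mx_n=0$. Hence $q(\infty)=1$, and by induction
$$
\frac{D_{n+2}\,D_n^m}{D_{n+1}^{m+1}}=q\circ R^n .
$$
Substitute $z=c^{-n}\lambda$ and let $n\to\infty$. The right side converges to $q\circ\Phi$, locally uniformly in the spherical metric. Lemma~\ref{lemConv} describes the limit of the divisor of the left side. By the argument principle, the zeros and poles of $q\circ\Phi$ are positive, and
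$$
\N(c^2x)-(m+1)\N(cx)+m\N(x)=\sum_{0<\lambda\le x}\ord_\lambda(q\circ\Phi).
$$
By \eqref{eCount} this recursion shows that $\N$ grows at most polynomially. Taking Mellin transforms we get, for large $\Re t$,
$$
(c^t-m)(c^t-1)\,\zeta_\Delta(2t)=Z_q(t)=\sum_w\ord_w(q)\,\zeta_{R,w}(2t).
$$
The function $Z_q$ is entire by Lemmas~\ref{lemR} and~\ref{lemZq}.
\end{proof}

\begin{example}
For the Neumann Laplacian on the Sierpi\'nski gasket we have $m=3$ and $R(z)=z(5-4z)$. The divisor of $q$ is $2R^*\delta_{3/4}-5\delta_{3/4}+\delta_{5/4}$. So the numerator is $(2\cdot5^{s/2}-5)\zeta_{R,3/4}(s)+\zeta_{R,5/4}(s)$, in agreement with the formula in \cite{T}.
\end{example}

\begin{theorem}\label{thmCancel}
\textup{(1)} We have $N\le m-M+2$. If $N=m$, then $M=2$ and $G_1$ is a tree. The function $\zeta_\Delta$ has no poles on the line $\Re s=d_R$ if and only if $N<m$.

\textup{(2)} Suppose that $K$ is not an interval, that is, $G_1$ is not a path whose two ends form $V_0$. Then the residues of $\zeta_\Delta$ on the line $\Re s=d_s$ are not square summable, and $\N(x)/x^{d_s/2}$ has no limit as $x\to\infty$.
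\end{theorem}

\begin{proof}
The Dirichlet and Neumann counting functions differ by a bounded amount. So the two zeta functions have the same principal parts in $\Re s>0$. When we discuss poles we may therefore use the Dirichlet condition. Dirichlet bracketing gives $\N(cx)\ge m\N(x)$, so the series for $\zeta_\Delta$ diverges at $d_s$. By Landau's theorem and Theorem~\ref{thmFractal}, $d_s$ is its abscissa of convergence and is a pole. Once $N\le m$ is known, this and Theorem~\ref{thmFractal} give the last assertion of (1).

(1) Let $d_x$ be the number of cells of level one that contain $x\in V_1$. Define a $|V_1|\times m$ matrix $W$ by $W_{xj}=(Md_x)^{-1/2}$ if $x\in F_j(V_0)$, and $W_{xj}=0$ otherwise. On all of $V_1$, the matrix $\Delta_1$ is conjugate to $\frac M{M-1}(I-WW^T)$ by a diagonal matrix that is scalar on $V_0$. Similarly $\Delta_0=\frac M{M-1}(I-\Pi)$, where $\Pi$ is the projection onto constants.

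Split $W$ into its boundary rows $W_b$ and its interior rows $W_i$. Put $y=1-\frac{M-1}Mz$ and $Y=1-\frac{M-1}MR(z)$. Then \eqref{eSchur} with $n=0$ reads
$$
\varphi\cdot(Y-\Pi)=y\,(I-Q(y)),\qquad Q(y)=W_b\,(y-W_i^TW_i)^{-1}W_b^T.
$$
Thus $Q=Q_0\Pi+Q_1(I-\Pi)$ with scalar rational functions $Q_0$ and $Q_1$, and
$$
\frac Y{Y-1}=\frac{1-Q_1}{1-Q_0},\qquad\text{whence}\qquad N\le\deg Q_0+\deg Q_1 .
$$
The matrix $W_i^TW_i$ is symmetric of size $m$. So $Q$ has simple poles, it vanishes at infinity, and the ranks of its residues add up to at most $m$. This means that $\deg Q_0+(M-1)\deg Q_1\le m$. Also $\deg Q_1\ge1$, because $yQ(y)\to W_bW_b^T=I/M$ as $y\to\infty$. Hence $N\le m-(M-2)$.

If $M=2$, then $1-R$ is, up to sign, the ratio of two entries of the Schur complement. After multiplication by $\delta$, both entries are polynomials of degree at most $|V_1|-1$. So $N\le|V_1|-1\le m$, and equality forces the connected graph $G_1$, which has $m$ edges, to be a tree.

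(2) Let $\sigma_n$ be the counting measure of the eigenvalues of $\Delta_n$. By \eqref{eDet}, $\sigma_{n+1}=R^*\sigma_n$ outside a fixed finite set $X$ that does not contain $0$. Choose $\varepsilon$ with $[0,\varepsilon]\subset B$ and $\Phi([0,\varepsilon])\cap X=\varnothing$. Then $\Phi^*\sigma_{n+i}(c^{-i}J)=\Phi^*\sigma_n(J)$ for all intervals $J\subset(0,\varepsilon)$ and all $i\ge0$. Let $i\to\infty$ and use Lemma~\ref{lemConv}. We find that the eigenvalues of $\Delta$ below $\varepsilon c^n$ are the numbers $c^n\lambda$, where $\lambda$ runs over the atoms of $\Phi^*\sigma_n$ in $(0,\varepsilon)$, with multiplicity. So if $cr<\varepsilon$, then up to finitely many terms
$$
\zeta_\Delta(2t)=\sum_{n=0}^\infty c^{-nt}\int_{[r,cr)}\lambda^{-t}\,d\Phi^*\sigma_n .
$$
The measures $m^{-n}\sigma_n$ on $[0,2]$ have bounded mass. Let $\sigma$ be a weak limit point of $(1-\theta)\sum_n\theta^nm^{-n}\sigma_n$ as $\theta\uparrow1$. Choose $r$ so that $\Phi^*\sigma$ has no atom at $r$ or $cr$. Then the residue of $\zeta_\Delta$ at $s=d_s+4\pi ij/\log c$ is
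\begin{equation}\label{eRes}
\frac2{\log c}\int_{[r,cr)}\lambda^{-s/2}\,d\Phi^*\sigma .
\end{equation}
Moreover $R^*\sigma=m\sigma$ outside $X$. Hence the nonatomic part $\sigma'$ of $\sigma$ satisfies $R^*\sigma'=m\sigma'$ everywhere.

Suppose that the numbers \eqref{eRes} are square summable. Then $\Phi^*\sigma$ is absolutely continuous on $[r,cr)$. It is nonzero there, since $d_s$ is a pole. So $\sigma'\ne0$, and a comparison of total masses gives $N=m$. Hence $\sigma'$ is a multiple of $\kappa$, and $\J\subset[0,2]$. The numbers \eqref{eRes} are then proportional to the residues $r_j$ of Theorem~\ref{thmPoles}, and so $R$ is conjugate to $T_N$. The only superattracting fixed point of $T_N$ has local degree $N$. By Lemma~\ref{lemR}, $\ell=N=m$. By (1), $G_1$ is a tree with $m$ edges, and its two boundary points are at distance $m$. So $K$ is an interval, contrary to the assumption.

Finally, suppose that $\N(x)/x^{d_s/2}$ has a limit. Then $(s-s')\zeta_\Delta(s)\to0$ as $s$ tends horizontally from the right to any nonreal point $s'$ with $\Re s'=d_s$. There would then be no nonreal poles on this line, which contradicts what we have just proved.
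\end{proof}

\begin{example}
Let $G_1$ be a path with three edges whose ends form $V_0$, with a further path of two edges attached at each of its two inner vertices. The resulting fractal is a fully symmetric p.c.f.\ tree with $m=7$, and it is not an interval. Put $x=1-z$. Eliminating the interior vertices gives
$$
1-R(z)=x(h^2-1)-h,\qquad h=\frac{6x^3-4x}{2x^2-1}.
$$
This function has double poles at $x=\pm1/\sqrt2$ and a triple pole at infinity. So $N=7=m$, and one computes $c=21$. Here $d_R=d_s=\log49/\log21>1$, and the poles on the line $\Re s=d_R$ do not cancel.
\end{example}

\begin{remark}
The cancellation conjecture in \cite{T} excludes one dimensional fractals. By Theorem~\ref{thmCancel} it is true if this is taken to exclude the trees with two boundary points. By the last example it is false if only intervals are excluded. For p.c.f.\ fractals the absence of poles in $0<\Re s<d_s$ is due to \cite{ST}, so what is new there is the comparison of $N$ with $m$. A related dichotomy for the degree of the renormalization map was found by Sabot \cite{S}.
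\end{remark}

\begin{remark}
We do not decide which individual points of the progressions in Theorem~\ref{thmPoles} are poles. In the parabolic case we prove that $s=0$ is a singularity, but we make no claim about the endpoints of the other slits.
\end{remark}

\end{document}
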